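\documentclass[10pt, a4paper, reqno]{amsart}

\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\newcommand\PP{\mathbb{P}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\RR{\mathbb{R}}
\newcommand\Qbar{{\overline{\QQ}}}
\newcommand\OO{\mathcal{O}}
\newcommand\cE{\mathcal{E}}
\newcommand\cG{\mathcal{G}}
\newcommand\cK{\mathcal{K}}
\newcommand\cL{\mathcal{L}}
\newcommand\cP{\mathcal{P}}
\newcommand\cS{\mathcal{S}}
\newcommand\fM{\mathfrak{M}}
\newcommand\fm{\mathfrak{m}}
\newcommand\tX{{\widetilde{X}}}
\newcommand\tN{{\widetilde{N}}}
\newcommand\eps{\varepsilon}
\newcommand\dd{\,\mathrm{d}}
\newcommand\tp{^{\mathsf{T}}}
\newcommand\sn[1]{\|#1\|_{\mathrm{S}}}
\newcommand\Fl{\mathrm{Fl}}

\DeclareMathOperator\Pic{Pic}
\DeclareMathOperator\Sym{Sym}
\DeclareMathOperator\GL{GL}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\adj{adj}
\DeclareMathOperator\vol{vol}

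\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title{Manin's conjecture for chordal cubic threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  The chordal cubic threefold is the secant variety of a rational
  normal quartic curve. For each of its forms over the rational
  numbers, we establish the Manin--Peyre conjecture outside an explicit
  thin set, with a secondary term and a power-saving error. In
  particular, we count the singular $3\times 3$ integer matrices that
  are Hankel, Toeplitz, or symmetric of trace zero. A rational point
  corresponds to a pair of conjugate points in the plane. If the line
  through them has small height, we count lattice points. Otherwise we
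  count zeros of quadratic forms in six variables, passing the
  square-root barrier by two applications of Jutila's circle method.
\end{abstract}

\subjclass[2020]{11D45 (11D25, 11P55, 14G05)}

\maketitle

\tableofcontents

\section{Introduction}

For a Fano or almost Fano variety over a number field, the conjecture
of Manin \cite{FMT89} and Peyre \cite{Pey95,Pey03} describes the number
of rational points of bounded anticanonical height outside a thin set;
see also \cite{LST22}. Cubic hypersurfaces of small dimension are among
its most resistant cases. Over $\QQ$, it is known for those that are
accessible to harmonic analysis on tori or vector groups
\cite{BT98,CLT02}, and for a number of further singular examples. These
include surfaces such as the one in \cite{BBD07}, the hypersurfaces in
\cite{LWZ17}, the Segre cubic threefold \cite{Bre07}, and the fourfolds
in \cite{BBS14,Der25,BMW26}.

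This paper settles the conjecture for the \emph{chordal cubic
  threefold}
\begin{equation}\label{eq:hankel}
  \det
  \begin{pmatrix}
    x_0&x_1&x_2\\ x_1&x_2&x_3\\ x_2&x_3&x_4
  \end{pmatrix}
  =x_0x_2x_4+2x_1x_2x_3-x_0x_3^2-x_1^2x_4-x_2^3=0.
\end{equation}
It is the secant variety of a rational normal quartic curve, which is
also its singular locus, and it gives a distinguished boundary point of
the moduli space of cubic threefolds \cite{All03,LS07}.

More generally, we call a cubic threefold $X\subset\PP^4_\QQ$
\emph{chordal} if it is projectively equivalent to \eqref{eq:hankel}
over $\Qbar$. Any norm $\|\cdot\|$ on $\RR^5$ gives an anticanonical
height
\begin{equation}\label{eq:height}
  H(x):=\|(x_0,\dots,x_4)\|^2,
\end{equation}
where $x_0,\dots,x_4$ are coprime integral coordinates of
$x\in X(\QQ)$. For $U\subset X(\QQ)$, we write
\begin{equation*}
  N(U,H,B):=\#\{x\in U: H(x)\le B\}.
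\end{equation*}

By Lemma~\ref{lem:forms}, there is a nonsingular integral symmetric
$3\times3$ matrix $M$ such that a linear change of coordinates over
$\QQ$ gives
\begin{equation}\label{eq:X}
  X=\{[S]\in\PP(\cS):\det S=0\},\qquad
  \cS:=\{S\in\Sym_3:\tr(MS)=0\}.
\end{equation}
The flag variety
$\Fl:=\{([a],[b])\in\PP^2\times\PP^2:a\tp Mb=0\}$ maps to $X$ with
degree two via $(a,b)\mapsto ab\tp+ba\tp$. The image $Z\subset X(\QQ)$
of $\Fl(\QQ)$ is therefore a thin set.

\begin{theorem}\label{thm:main}
  There is an absolute constant $\delta>0$ with the following
  property. For every chordal cubic threefold $X\subset\PP^4_\QQ$ and
  every height $H$ as in \eqref{eq:height}, there are $c>0$ and
  $c'\in\RR$ such that
  \begin{equation*}
    N(X(\QQ)\setminus Z,H,B)=cB\log B+c'B+O(B^{1-\delta})
  \end{equation*}
  for $B\ge2$.
\end{theorem}

The constant $c$ is given in \eqref{eq:c}; see Remark~\ref{rem:hankel}
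for the case \eqref{eq:hankel}. We do not evaluate $c'$ or optimize
$\delta$. The comparison with the conjecture takes place on a
resolution of $X$.

\begin{theorem}\label{thm:peyre}
  The threefold $X$ has a crepant resolution $h:\tX\to X$ that is
  almost Fano of Picard number two, and $c$ is Peyre's constant for
  $\tX$ and the height $H\circ h$. Thus the Manin--Peyre conjecture
  holds for $\tX$ and $H\circ h$ outside the thin set of rational
  points lying over $Z$.
\end{theorem}

The set $Z$ has to be removed, since it contributes a second term of
order $B\log B$ (Remark~\ref{rem:thin}). Adding the two contributions
gives the following.

\begin{cor}\label{cor:matrices}
  The number of singular $3\times3$ Hankel matrices with integer
  entries in $[-T,T]$ is asymptotic to a positive multiple of
  $T^2\log T$. The same is true for Toeplitz matrices, and for
  symmetric matrices of trace zero.
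\end{cor}

Section~\ref{sec:geometry} constructs $\tX$ as a $\PP^1$-bundle over
$\PP^2$, where the base records the kernel $y$ of $S$.

In Section~\ref{sec:points}, we regard $S$ as a pair of conjugate
points on the line $y^\perp$. This amounts to writing $S=vQv\tp$, where
the columns of $v\in\ZZ^{3\times2}$ span the line and the binary form
$Q$ determines the quadratic field. If $S$ has size $T$, then each
dyadic range of $|y|$ between $1$ and $T$ should carry about $T^2$
points. For fixed $y$, the matrices $S$ form a lattice of rank two and
determinant about $|y|^3$. Lattice point counting therefore stops at
$|y|=T^{2/3}$ and misses one third of the main term. For fixed $Q$, the
condition $\tr(MS)=0$ is a quadratic equation in the six entries of
$v$. Square-root cancellation in the circle method suffices for it just
when $|y|$ exceeds $T^{2/3}$.

Section~\ref{sec:quadrics} contains the main step, which makes these
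two ranges overlap. A sharp bound for the moment of order $4/3$ lets us
replace the minor arcs by an average over fractions with prime
denominators. Poisson summation then leads to the dual quadratic form.
Its values are much smaller, so the same replacement can be made in the
opposite direction with a gain.

Section~\ref{sec:upper} bounds the contributions of skew lattices and
of large square factors of $\det Q$. We prove Theorem~\ref{thm:main} in
Section~\ref{sec:asymptotic}. Because of the overlap, it is enough to
show that the count for large $|y|$ is homogeneous under dilation, and
no singular series has to be computed. Theorem~\ref{thm:peyre} and
Corollary~\ref{cor:matrices} are proved in Section~\ref{sec:expected}.

By \eqref{eq:X}, $X$ is a hyperplane section of the chordal cubic
fourfold. Derenthal \cite{Der25} deduced Manin's conjecture for that
fourfold from Schmidt's count of quadratic points \cite{Sch95},
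interpreting its points as pairs of points in the plane and removing
the pairs of rational points. We use the same interpretation and the
corresponding thin set, but the number of points on a hyperplane
section is far below the error term there. Singular matrices were
counted by their kernels by Katznelson \cite{Kat93}, and symmetric ones
by Eskin and Katznelson \cite{EK95}. The cubic form \eqref{eq:hankel}
is the invariant $J$ of binary quartic forms, up to normalization, and
Xiao \cite{Xia17} counted certain $\GL_2(\ZZ)$-classes with $J=0$ by
discriminant. Versions of both of our parameterizations appear in
\cite[\S\S2--3]{Xia17}, the second one going back to Tsang and Xiao.
Counting classes, however, does not determine the number of points of
bounded height.

The combination of lattice points and the circle method for an equation
of bidegree $(1,2)$ is familiar from work of Browning and Heath-Brown
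\cite{BHB20}. Bounding quadratic exponential sums by successive minima
goes back to Davenport \cite{Dav58}; see also \cite{Goe04,MW21}.
Lemma~\ref{lem:jutila} is a variant of Jutila's lemma \cite{Jut97}.
Browning, Munshi and Wang \cite{BMW26} passed the square-root barrier
for a cubic fourfold in a different way, using the $\delta$-method.

\section{Geometry}\label{sec:geometry}

Given $M$, we write $q(a,b):=a\tp Mb$ and $q(a):=q(a,a)$. We define
$q^*$ in the same way using the adjugate matrix $\adj M$.

\begin{lemma}\label{lem:forms}
  Every chordal cubic threefold $X\subset\PP^4_\QQ$ is projectively
  equivalent over $\QQ$ to one of the form \eqref{eq:X}. Its singular
  locus is $C=\{[aa\tp]:q(a)=0\}$, the set of its points of rank one.
\end{lemma}

\begin{proof}
  The singular locus $C$ is a smooth curve of genus zero over $\QQ$. It
  is embedded by a complete linear system of degree four, which must be
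  $|\omega_C^{-2}|$. Write $C$ as a plane conic $q=0$. The map
  $a\mapsto aa\tp$ embeds this conic in $\PP(\cS)$ by the same linear
  system, so the two embeddings are projectively equivalent over $\QQ$.
  The secant variety $X$ of $C$ is a cubic hypersurface consisting of
  matrices of rank at most two, and the determinant does not vanish
  identically on the hyperplane $\cS$. This gives \eqref{eq:X}.
\end{proof}

Let
\begin{equation*}
  \tX:=\{([S],[y])\in\PP(\cS)\times\PP^2:Sy=0\},
\end{equation*}
with projections $h:\tX\to X$ and $\pi:\tX\to\PP^2$.

\begin{prop}\label{prop:geometry}
  The variety $\tX$ is the bundle of lines in a vector bundle $\cL$ of
  rank two on $\PP^2_\QQ$ with $\det\cL\cong\OO(-3)$. The morphism $h$
  is an isomorphism over $X\setminus C$, and
  $\omega_\tX^{-1}\cong h^*\OO(2)$. The classes $H_1=h^*\OO(1)$ and
  $H_2=\pi^*\OO(1)$ form a basis of $\Pic\tX=\Pic\tX_\Qbar$, and the
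  effective cone is spanned by $H_2$ and $H_1-H_2$.
\end{prop}

\begin{proof}
  The planes $y^\perp$ form a bundle $\cK$ with $\det\cK\cong\OO(-1)$.
  The symmetric matrices with $Sy=0$ form the bundle of symmetric
  tensors in $\cK\otimes\cK$, whose determinant is $\OO(-3)$. The linear
  form $S\mapsto\tr(MS)$ is nonzero on every fiber, because $q$ vanishes
  on no plane. Its kernel is $\cL$. The relative tangent bundle of $\pi$
  is $h^*\OO(2)\otimes\pi^*\det\cL$, so
  \begin{equation}\label{eq:canonical}
    \omega_\tX^{-1}\cong
    h^*\OO(2)\otimes\pi^*(\det\cL\otimes\omega_{\PP^2}^{-1})
    \cong h^*\OO(2).
  \end{equation}
  Over $X\setminus C$, the kernel of $S$ provides an inverse of $h$.

  The description of the Picard group holds for any projective bundle.
  The identity $\adj S=m\,yy\tp$ defines a section $m$ of $2(H_1-H_2)$
  that vanishes exactly on the surface $h^{-1}(C)$, which $h$ contracts.
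  Hence $2(H_1-H_2)$ and $H_2$ are effective and not big, so they span
  the two boundary rays of the effective cone.
\end{proof}

In particular, $h$ is crepant, $\tX$ is rational, and $\omega_\tX^{-1}$
is big and nef. Thus $\tX$ is almost Fano in the sense of
\cite[D\'efinition~3.1]{Pey03}.

Let $\cS(\ZZ)$ be the lattice of integral matrices in $\cS$, and let
$\cS'\subset\cS(\QQ)$ be the lattice corresponding to $\ZZ^5$ in the
original coordinates. We transport $\|\cdot\|$ to $\cS(\RR)$ and extend
it to a norm on $\Sym_3(\RR)$. As the two lattices are commensurable,
there are $k_0\ge1$ and a function
$\varkappa:\Sym_3(\ZZ/k_0\ZZ)\to\RR_{>0}$ such that
\begin{equation}\label{eq:kappa}
  H([S])=(\varkappa(S)\|S\|)^2
  \qquad\text{for primitive $S\in\cS(\ZZ)$.}
\end{equation}

Since $\det\cL\cong\OO(-3)$, the line $\bigwedge^2\cL_y$ is spanned by
a vector $\Pi(y)$ whose coordinates in a basis of $\bigwedge^2\cS'$ are
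integral cubic forms in $y$ without common zeros in $\PP^2(\Qbar)$. By
the Nullstellensatz, their greatest common divisor at a primitive
$y\in\ZZ^3$ divides a fixed integer. Therefore,
\begin{equation}\label{eq:detL}
  L_y:=\{S\in\cS(\ZZ):Sy=0\}\quad\text{has rank two and}\quad
  \det L_y\asymp|y|^3.
\end{equation}

\section{Parameterization of rational points}\label{sec:points}

From now on, $|\cdot|$ is the Euclidean length of a vector and the
largest absolute value of an entry of a matrix. A dot denotes the
standard inner product, and $e(x):=\exp(2\pi ix)$. Implied constants may
depend on $X$, on $H$, and on an arbitrarily small $\eps>0$, whose value
may change from one occurrence to the next. We use three standard facts.
\begin{enumerate}[(F1)]
\item A lattice $L$ of rank two has $O(1+T^2/\det L)$ primitive vectors
  of length at most $T$.
\item A nondegenerate integral binary quadratic form with coefficients
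  of size $T^{O(1)}$ takes each nonzero value $O(T^\eps)$ times on
  integer vectors of length $T^{O(1)}$. Consequently, $q$ and $q^*$ take
  each value, including zero, $O(T^{1+\eps})$ times on integer vectors
  of length at most $T$.
\item An integral binary quadratic form of content at most $2$ and
  discriminant $d$ has $O(n^\eps\gcd(n,d)^{1/2})$ zeros in
  $\PP^1(\ZZ/n\ZZ)$.
\end{enumerate}

For a symmetric $2\times2$ matrix $Q$ and a $3\times2$ matrix $v$ with
columns $v_1,v_2$, put
\begin{equation}\label{eq:FQ}
  F_Q(v):=\tr(MvQv\tp)=Q_{11}q(v_1)+2Q_{12}q(v_1,v_2)+Q_{22}q(v_2).
\end{equation}
We have
\begin{equation}\label{eq:adj}
  \adj(vQv\tp)=(\det Q)\,(v_1\times v_2)(v_1\times v_2)\tp.
\end{equation}
We call $Q$ \emph{admissible} if it has coprime integer entries and
$-\det Q$ is not the square of an integer. In this case, $Q_{11}$,
$Q_{22}$ and $\det Q$ are nonzero.

For primitive $y\in\ZZ^3$, let $\Lambda_y:=y^\perp\cap\ZZ^3$. If
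$S\in\cS(\ZZ)$ has rank two, then $y(S)$ denotes a primitive vector in
its kernel.

\begin{lemma}\label{lem:param}
  Let $y\in\ZZ^3$ be primitive, and let the columns of $v$ be a basis of
  $\Lambda_y$.
  \begin{enumerate}[(i)]
  \item The map $Q\mapsto S=vQv\tp$ identifies the integral symmetric
    $Q$ satisfying $F_Q(v)=0$ with $L_y$, and it preserves contents. The
    integer $m(S):=\det Q$ does not depend on $v$.
  \item For $S\ne0$, we have $[S]\in Z$ if and only if $-m(S)$ is a
    square.
  \item If $q^*(y)=0$, then $[S]\in Z$ for all nonzero $S\in L_y$. If
    $q^*(y)\ne0$, then $m$ is a primitive nondegenerate quadratic form
    on $L_y$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Part (i) follows by completing $v$ to a matrix in $\GL_3(\ZZ)$. The
  quadratic form $z\mapsto z\tp Sz$ is a product of two linear forms
  over $\QQ(\sqrt{-m(S)})$, and $[S]\in Z$ means that it factors over
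  $\QQ$. This gives (ii).

  For (iii), let $G:=v\tp Mv\ne0$. Then $\det G=q^*(y)$ and
  $F_Q(v)=\tr(GQ)$. If $\det G=0$, then $G$ is a multiple of $zz\tp$ for
  a rational vector $z\ne0$, so $z\tp Qz=0$ and $-\det Q$ is a square.
  Otherwise, $L_y$ is the orthogonal complement of the anisotropic
  vector $\adj G$ for the ternary form $Q\mapsto\det Q$, and hence it is
  nondegenerate. This ternary form defines a smooth conic modulo every
  prime, so its restriction to a saturated lattice of rank two is
  primitive.
\end{proof}

Thus the primitive matrices representing points of $X(\QQ)\setminus Z$
correspond to admissible $Q$. The next lemma shows that few points of
$Z$ have a small kernel.

\begin{lemma}\label{lem:thin}
  Let $T,Y\ge1$. There are $O(T^{2+\eps})$ primitive $S\in\cS(\ZZ)$ of
  rank two with $[S]\in Z$ and $|S|\le T$. Among them,
  $O(T^\eps(TY^{3/2}+T^{3/2}))$ satisfy $q^*(y(S))\ne0$ and
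  $|y(S)|\le Y$.
\end{lemma}

\begin{proof}
  By Gauss's lemma, $S=(ab\tp+ba\tp)/d$ with $d\in\{1,2\}$ and primitive
  $a,b\in\ZZ^3$ satisfying $q(a,b)=0$, $|a|\le|b|$ and $|a||b|\ll T$. For
  given $a$, the vector $b$ lies in a saturated lattice of rank two and
  determinant $\asymp|a|$. By (F1), there are $O(1+T^2/|a|^3)$ choices
  for it. Summing over $|a|\ll T^{1/2}$ gives the first bound.

  Write $a\times b=\pm fy(S)$ with $f\ge1$. Then $m(S)=-f^2/d^2$ and
  $f^2q^*(y(S))=q(a)q(b)$. Suppose that $q^*(y(S))\ne0$, so that
  $q(a)\ne0$, and put $f_0:=TY^{-3/2}$. By Lemma~\ref{lem:param}(iii) and
  (F2), there are $O(T^\eps Y^3f_0)$ matrices with $|y(S)|\le Y$ and
  $f\le f_0$.

  Modulo $f$, the vector $b$ is a unit multiple of $a$. Hence $f$ divides
  $q(a)$, and for given $a$ and $f$, the vector $b$ lies in a sublattice
  of index at least $f$ of the lattice above. The number of matrices
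  with $f>f_0$ is therefore
  \begin{equation*}
    \ll T^\eps\sum_{0<|a|\ll T^{1/2}}
    \left(1+\frac{T^2}{f_0|a|^3}\right)
    \ll T^\eps\left(T^{3/2}+\frac{T^2}{f_0}\right).\qedhere
  \end{equation*}
\end{proof}

\section{Quadrics in six variables}\label{sec:quadrics}

We now study the equation $F_Q(v)=0$, uniformly in $Q$. For a Schwartz
function $w$ on $\RR^{3\times2}$, let
\begin{equation*}
  \sn w:=\max_{|i|\le n_0}\,\sup_z\,(1+|z|)^{n_0}|\partial^iw(z)|.
\end{equation*}
Here $n_0$ is an absolute constant, which we enlarge finitely many times
in the course of the argument.

Let $Q$ be admissible, let $1\le V_1\le V_2$, and put
\begin{equation}\label{eq:setup}
  m:=\det Q,\qquad
  D:=\begin{pmatrix}V_1&0\\0&V_2\end{pmatrix},\qquad
  Y:=V_1V_2,\qquad T:=|DQD|.
\end{equation}
Since $Q_{22}\ne0$, we have $T\ge Y$. For $\gamma\in\RR^{3\times2}$,
consider
\begin{equation}\label{eq:theta}
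  \Theta(\theta):=\sum_{v\in\ZZ^{3\times2}}
  w(vD^{-1})\,e(\theta F_Q(v)+\gamma\cdot v).
\end{equation}
Let $\fM(R)\subset\RR/\ZZ$ be the union of the arcs
$|\theta-a/r|\le R/(rT)$ for reduced fractions $a/r$ with
$1\le r\le R$, and let $\fm(R)$ be its complement. Note that
$\fm(1/2)=\RR/\ZZ$.

\begin{lemma}\label{lem:moment}
  For $R\ge1/2$ and $s\in\{1,4/3\}$, we have
  \begin{equation*}
    \int_{\fm(R)}|\Theta(\theta)|^s\dd\theta\ll
    \sn w^s\,T^\eps Y^{3s/2}
    \left(1+\frac YT\left(\frac YR\right)^{3s/2-1}\right).
  \end{equation*}
\end{lemma}

\begin{proof}
  Consider the lattice of row vectors
  \begin{equation*}
    \Gamma:=\{(xD^{-1},(\theta xQ-n)D):x,n\in\ZZ^2\}\subset\RR^4,
  \end{equation*}
  with successive minima $\lambda_1\le\dots\le\lambda_4$. On $\Gamma$,
  the standard symplectic form is the unimodular form
  $x'\cdot n-x\cdot n'$. Hence $\Gamma$ is isometric to its dual, and
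  Mahler's transference theorem gives $\lambda_2\lambda_3\asymp1$. Put
  $\nu(\theta):=(\lambda_1\lambda_2)^{-1}$. Then
  \begin{equation*}
    \sum_{\ell\in\Gamma}(1+|\ell|)^{-5}
    \asymp\#\{\ell\in\Gamma:|\ell|\le1\}
    \asymp\prod_{i=1}^4(1+\lambda_i^{-1})\asymp\nu(\theta).
  \end{equation*}
  In particular, $\nu(\theta)\ll Y$.

  We have $F_Q(v+u)-F_Q(v)=F_Q(u)+2(MuQ)\cdot v$. Expanding
  $|\Theta|^2$ and applying Poisson summation in $v$, we obtain
  \begin{equation*}
    |\Theta(\theta)|^2\ll\sn w^2\,Y^3\sum_{u,n\in\ZZ^{3\times2}}
    \bigl(1+|uD^{-1}|+|(2\theta MuQ-n)D|\bigr)^{-15}.
  \end{equation*}
  We replace $2Mu$ by an arbitrary integral matrix and sum over the
  three rows separately. This gives
  \begin{equation}\label{eq:weyl}
    |\Theta(\theta)|\ll\sn w\,Y^{3/2}\nu(\theta)^{3/2}.
  \end{equation}

  We claim that for $\kappa\ge2$, the set of $\theta\in[0,1)$ with
  $\nu(\theta)\ge\kappa$ is covered by a set of measure
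  $O(T^\eps\kappa^{-2})$ and a subset of $\fM(Y/\kappa)$ of measure
  $O(T^\eps Y/(\kappa T))$. The second set is disjoint from $\fm(R)$ if
  $\kappa\ge Y/R$. Hence the lemma follows from the claim and
  \eqref{eq:weyl} by summing over dyadic $\kappa\ll Y$.

  Suppose that $\nu(\theta)\ge\kappa$. Take independent vectors of
  $\Gamma$ of lengths $\lambda_1,\lambda_2$, and write them as the rows
  of $(UD^{-1}\mid(\theta UQ-W)D)$ with integral $2\times2$ matrices
  $U,W$. We may assume that $d:=\det U\ge0$. The symplectic product of
  the rows is an integer of absolute value at most $1/\kappa$, so it
  vanishes. This says that $G:=(\adj U)W$ is symmetric. Moreover,
  $\det G=d\det W$. The $2\times2$ minors of our matrix are not all
  zero, and they are at most $1/\kappa$ in absolute value. Explicitly,
  \begin{gather}
    d\le Y/\kappa,\qquad |D(d\theta Q-G)D|\le Y/\kappa,
    \label{eq:minors1}\\
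    |dm\theta^2-\tr((\adj Q)G)\,\theta+\det W|\le1/(\kappa Y).
    \label{eq:minors2}
  \end{gather}
  We distinguish three cases.

  \emph{Case 1: $d=0$.} Then \eqref{eq:minors1} forces
  $G_{12}=G_{22}=0$ and $|G_{11}|\le Y/\kappa$, and \eqref{eq:minors2}
  becomes $|Q_{22}G_{11}\theta-\det W|\le1/(\kappa Y)$. Here
  $G_{11}\ne0$, since otherwise all minors would vanish. Each value of
  $G_{11}$ confines $\theta$ to a set of measure at most $2/(\kappa Y)$.
  The total measure is $O(\kappa^{-2})$.

  \emph{Case 2: $d\ge1$ and $G\in\QQ Q$.} As $Q$ is primitive, $G=bQ$
  with $b\in\ZZ$, and $d\mid b^2m$. Write $b/d=a/r$ in lowest terms. Then
  $r\mid(d/r)m$, so $d\ge r^*:=r^2/\gcd(r,m)\ge r$. By
  \eqref{eq:minors1}, we have $r^*\le Y/\kappa$ and
  $|\theta-a/r|\le Y/(\kappa r^*T)$. These $\theta$ lie in
  $\fM(Y/\kappa)$, and their measure is at most
  \begin{equation*}
    \frac{2Y}{\kappa T}\sum_{r\le Y}\frac{\gcd(r,m)}r
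    \ll\frac{T^\eps Y}{\kappa T}.
  \end{equation*}

  \emph{Case 3: $d\ge1$ and $G\notin\QQ Q$.} Replacing $(\theta,G)$ by
  $(\theta+j,G+jdQ)$ with $j\in\ZZ$ preserves \eqref{eq:minors1} and the
  condition $d\mid\det G$. Since $m\ne0$, one of $j=0,1,2$ makes
  $\det G$ nonzero. So we may assume that $\det G\ne0$ if we allow
  $\theta\in[0,3)$. Each $G$ then leaves $O(T^\eps)$ choices for $d$.
  Put $A:=T/Y\ge1$, and restrict to $d_0\le d<2d_0$. Each pair $(d,G)$
  confines $\theta$ to an interval of length $O(1/(\kappa d_0A))$. It
  remains to show that there are $O(d_0A/\kappa)$ choices for $G$.

  With $t:=V_2/V_1$, the map $G\mapsto DGD/Y$ identifies $\Sym_2(\ZZ)$
  with the lattice $t^{-1}\ZZ\times\ZZ\times t\ZZ$ of determinant $1$.
  In this lattice, $Q$ is a primitive vector of length $\asymp A$, and
  $G$ lies within $O(1/\kappa)$ of the segment from $0$ to $6d_0Q$.
  Orthogonal projection along $Q$ gives a plane lattice of determinant
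  $\asymp1/A$. Up to sign, two coordinates of the cross product of $G$
  and $Q$ are
  \begin{equation*}
    G_{11}Q_{22}-G_{22}Q_{11},\qquad t(G_{12}Q_{22}-G_{22}Q_{12}).
  \end{equation*}
  Since $Q_{22}\ne0$, they cannot both vanish for $G\notin\QQ Q$. Hence
  every nonzero vector of the plane lattice has length $\gg1/A$, and
  $O(A/\kappa+A/\kappa^2)$ of these vectors have length $O(1/\kappa)$.
  Each of them is the projection of $O(d_0)$ possible matrices $G$. This
  proves the claim.
\end{proof}

Taking $s=1$, $R=1/2$, $\gamma=0$ and a fixed majorant $w$ of the unit
cube, we obtain
\begin{equation}\label{eq:quadric_upper}
  \#\{v\in\ZZ^{3\times2}:F_Q(v)=0,\ |v_1|\le V_1,\ |v_2|\le V_2\}
  \ll T^\eps(Y^{3/2}+Y^3/T).
\end{equation}
The term $Y^{3/2}$ is the square-root barrier. To get past it, we need
two more lemmas. Put $\psi(x):=(1+4\pi^2x^2)^{-1}$.

\begin{lemma}\label{lem:jutila}
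  Let $P\ge2$ and $1\le T\le P^2$. Let $\cP$ be a set of primes in
  $(P,2P]$ with $\Phi:=\sum_{p\in\cP}(p-1)\gg P^2/\log P$, and let
  $|\chi_p|\le1$ for $p\in\cP$. The periodic function
  \begin{equation*}
    I(\theta):=\frac T{2\Phi}\sum_{p\in\cP}\chi_p
    \sum_{a\in\ZZ,\ p\nmid a}\exp(-T|\theta-a/p|)
  \end{equation*}
  has the Fourier coefficients
  \begin{equation}\label{eq:fourier}
    I_n:=\int_0^1I(\theta)e(n\theta)\dd\theta
    =\frac{\psi(n/T)}\Phi\sum_{p\in\cP}\chi_p\sum_{a=1}^{p-1}e(an/p),
  \end{equation}
  and it satisfies $\|I-I_0\|_{L^4}\ll P^\eps(T/P^2)^{1/4}$.
\end{lemma}

\begin{proof}
  Formula \eqref{eq:fourier} follows by unfolding. Its inner sum is
  $p-1$ if $p\mid n$, and $-1$ otherwise. Hence
  $I_n\ll\psi(n/T)\Phi^{-1}P\log(2|n|)$ for $n\ne0$, and Parseval's
  identity gives $\|I-I_0\|_{L^2}^2\ll TP^{-2+\eps}$. The fractions $a/p$
  are at least $1/(4P^2)$ apart, so
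  $\|I\|_{L^\infty}\ll\Phi^{-1}(T+P^2)\ll\log P$. The two bounds together
  give the result.
\end{proof}

Let $F_Q^*$ be the form \eqref{eq:FQ} with $M$ and $Q$ replaced by their
adjugates, so that
\begin{equation*}
  F_Q^*(\xi)=Q_{22}q^*(\xi_1)-2Q_{12}q^*(\xi_1,\xi_2)+Q_{11}q^*(\xi_2).
\end{equation*}
If $Q$ is admissible, then so is $\adj Q$. Thus Lemma~\ref{lem:moment}
also applies to $F_Q^*$.

\begin{lemma}\label{lem:dual}
  Let $1\le A\le W^2$. There are $O(AW^{6+\eps})$ pairs of integral
  matrices $(Q,\xi)$ with $|Q|\ll A$, $|\xi|\le W$ and $F_Q^*(\xi)=0$.
\end{lemma}

\begin{proof}
  Fix $Q_{12}$ in one of $O(A)$ ways. By (F2), each pair of values
  $g_i=q^*(\xi_i)\ll W^2$ comes from $O(W^{2+\eps})$ matrices $\xi$. For
  given $\xi$, the number of pairs $(Q_{11},Q_{22})$ is $O(A^2)$ if
  $g_1=g_2=0$, and $O(1+A\gcd(g_1,g_2)/\max_i|g_i|)$ otherwise. Summing
  over $g_1,g_2$, we get
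  $O(AW^{2+\eps}(A^2+W^4+AW^2))$ pairs in total.
\end{proof}

For a smooth function $w$ supported in $|z|\le1$, an integer $k\ge1$ and
$b\in\ZZ^{3\times2}$, let
\begin{equation*}
  N_Q(V)=N_Q(V;w,k,b):=
  \sum_{\substack{v\equiv b\bmod k\\F_Q(v)=0}}w(v/V).
\end{equation*}
Its expected order is $V^4/|Q|$, which is less than the square root
$V^3$ of the number of available $v$ once $|Q|>V$.

\begin{prop}\label{prop:quadrics}
  For $V\ge1$ and admissible $Q$ with $|Q|\le V^{41/40}$, there are
  numbers $\cE_Q(V)\ge0$ such that
  \begin{equation*}
    |N_Q(\rho V)-\rho^4N_Q(V)|\le k^{n_0}\sn w\,\cE_Q(V)
  \end{equation*}
  for all $w,k,b$ and all $\rho\in[1/2,2]$, and such that
  \begin{equation*}
    \sum_{|Q|\le A}\cE_Q(V)\ll A^2V^{4-1/40}
    \qquad\text{for $1\le A\le V^{41/40}$.}
  \end{equation*}
\end{prop}

\begin{proof}
  Write $V_0$ for the parameter $V$ in the statement. We may assume that
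  $V_0$ is large and $k\le V_0$, since otherwise the trivial bound
  suffices. Let $V\in[V_0/2,2V_0]$, and put
  \begin{equation*}
    A:=|Q|,\qquad T:=AV^2,\qquad R:=V_0^{47/48},\qquad K:=V_0^{1/8},
    \qquad V^*:=KA^{1/2}.
  \end{equation*}
  We omit the factor $k^{n_0}\sn w$ from all bounds in this proof. We
  have $N_Q(V)=\int_0^1\Theta$, where
  \begin{equation*}
    \Theta(\theta):=\sum_{v\equiv b\bmod k}w(v/V)e(\theta F_Q(v)).
  \end{equation*}
  Detecting the congruence by additive characters shows that
  Lemma~\ref{lem:moment} holds for $\Theta$, with $V_1=V_2=V$. Write
  $\fM=\fM(R)$ and $\fm=\fm(R)$.

  \emph{The major arcs.} The arcs in $\fM$ are disjoint because
  $2R^2<T$. Let $\theta=a/r+\beta/V^2$ with $|\beta|\le R/(rA)$. Poisson
  summation modulo $rk$ gives
  \begin{equation*}
    \Theta(\theta)=V^6\sum_{\xi\in\ZZ^{3\times2}}g_{a,r}(\xi)
    \int w(z)\,e\Bigl(\beta F_Q(z)-\frac{V\xi\cdot z}{rk}\Bigr)\dd z,
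  \end{equation*}
  with normalized Gauss sums $|g_{a,r}(\xi)|\le1$ that do not depend on
  $V$ or $\beta$. For $\xi\ne0$, integrating by parts $288$ times bounds
  the integral by $O((R/(V|\xi|))^{288})$, so these terms contribute
  $O(1)$. The range of $\beta$ is independent of $V$. Therefore,
  \begin{equation}\label{eq:major}
    \int_\fM\Theta=c_QV^4+O(1),
  \end{equation}
  where $c_Q$ depends on $Q,w,k,b,V_0$, but not on $V$.

  \emph{The minor arcs.} By Lemma~\ref{lem:moment},
  \begin{equation}\label{eq:minor}
    \|\Theta\|_{L^{4/3}(\fm)}
    \ll V^{3+\eps}\Bigl(1+\frac{V^2}{AR}\Bigr)^{3/4}
    \ll\frac{V^{4+\eps}}A
    \Bigl(\frac AV+\Bigl(\frac AV\Bigr)^{1/4}V^{1/64}\Bigr).
  \end{equation}
  If $A\le V_0^{3/4}$, this gives
  $\int_\fm\Theta\ll V^{4-3/64+\eps}/A$, which is sufficient. Now let
  $A>V_0^{3/4}$. The right-hand side of \eqref{eq:minor} is
  $O(V^{4+1/40+\eps}/A)$.

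  Put $P:=KT^{1/2}=VV^*$. Let $\cP$ be the set of primes in $(P,2P]$
  that do not divide $2km\det M$; this excludes $O(1)$ primes. Let $I$ be
  as in Lemma~\ref{lem:jutila} with all $\chi_p=1$, so that $I_0=1$. Then
  \begin{equation}\label{eq:split}
    \int_\fm\Theta=\int_\fm\Theta\,(1-I)-\int_\fM\Theta I
    +\int_0^1\Theta I.
  \end{equation}
  Since $\|1-I\|_{L^4}\ll V^\eps K^{-1/2}$, H\"older's inequality bounds
  the first term by $O(V^{4-3/80+\eps}/A)$. A fraction with denominator
  $r\le R$ has distance at least $1/(2rP)$ from every fraction $a/p$
  occurring in $I$. For $\theta\in\fM$, it follows that
  \begin{equation*}
    T|\theta-a/p|\ge\frac T{2PR}-1\gg V^{1/4}.
  \end{equation*}
  Hence the second term in \eqref{eq:split} is $O(1)$.

  \emph{The dual form.} Let $w_1(z):=w(z)\psi(F_Q(z)/A)$. By
  \eqref{eq:fourier},
  \begin{equation*}
    \int_0^1\Theta I=\frac1\Phi\sum_{p\in\cP}\sum_{a=1}^{p-1}
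    \sum_{v\equiv b\bmod k}w_1(v/V)\,e(aF_Q(v)/p).
  \end{equation*}
  The form $F_Q$ has six variables and determinant $m^3(\det M)^2$.
  Completing the square gives
  \begin{equation*}
    \sum_{v\bmod p}e\Bigl(\frac{aF_Q(v)+\xi\cdot v}p\Bigr)
    =\Bigl(\frac{-m}p\Bigr)p^3\,
    e\Bigl(-\frac{\overline{4am\det M}\,F_Q^*(\xi)}p\Bigr),
  \end{equation*}
  where the bar denotes the inverse modulo $p$. The Legendre symbol does
  not depend on $a$. We apply Poisson summation modulo $kp$ and permute
  the residues $a$. With $p\bar p\equiv1\bmod k$, we find that
  $\int_0^1\Theta I$ equals
  \begin{equation}\label{eq:poisson}
    \frac{(V/V^*)^3}{k^6\Phi}\sum_{p\in\cP}\Bigl(\frac{-m}p\Bigr)
    \sum_{a=1}^{p-1}\sum_{\xi\in\ZZ^{3\times2}}
    \frac{P^3}{p^3}\,\widehat{w_1}\Bigl(\frac{P\xi}{kpV^*}\Bigr)\,
    e\Bigl(\frac{aF_Q^*(\xi)}p+\frac{\bar pb\cdot\xi}k\Bigr).
  \end{equation}

  To remove $p$ from the weight, we use Fourier inversion in $x=p/P$,
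  after multiplying by a smooth function that is supported in $[1/2,3]$
  and equal to $1$ on $[1,2]$. For $1\le x\le2$, this gives
  \begin{equation*}
    x^{-3}\,\widehat{w_1}\Bigl(\frac z{kx}\Bigr)
    =\psi\Bigl(\frac{F_Q^*(z)}A\Bigr)\int_\RR w_t^*(z)e(tx)\dd t,
    \qquad \sn{w_t^*}\ll(1+t^2)^{-1}.
  \end{equation*}
  Here we have used that $1/\psi(F_Q^*(z)/A)$ is a polynomial with
  bounded coefficients. We fix $t$ and the class of $p$ modulo $k$. Let
  $I^*$ be the function from Lemma~\ref{lem:jutila} with $T$ replaced by
  $T^*:=A(V^*)^2$, and with $\chi_p=(\frac{-m}p)e(tp/P)$ for $p$ in this
  class and $\chi_p=0$ otherwise. Note that $T^*/P^2=A/V^2\le1$. By
  \eqref{eq:fourier}, the corresponding part of \eqref{eq:poisson} is
  \begin{equation*}
    \frac{(V/V^*)^3}{k^6}\int_0^1\Theta^*I^*,\qquad
    \Theta^*(\theta):=\sum_\xi w_t^*(\xi/V^*)\,
    e\Bigl(\theta F_Q^*(\xi)+\frac{\bar pb\cdot\xi}k\Bigr).
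  \end{equation*}

  Lemma~\ref{lem:moment}, applied on the whole circle, gives
  $\|\Theta^*\|_{L^{4/3}}\ll\sn{w_t^*}V^\eps(V^*)^3K^{3/2}$.
  Lemma~\ref{lem:jutila} gives
  $\|I^*-I_0^*\|_{L^4}\ll V^\eps(A/V^2)^{1/4}$ and $|I_0^*|\le1$.
  Finally,
  \begin{equation*}
    \int_0^1\Theta^*\ll\sn{w_t^*}N_Q^*,\qquad\text{where}\quad
    N_Q^*:=\sum_{F_Q^*(\xi)=0}(1+|\xi|/V^*)^{-7}.
  \end{equation*}
  We apply H\"older's inequality, integrate over $t$ and sum over the
  classes modulo $k$. The result is
  \begin{equation*}
    \int_0^1\Theta I\ll
    V^{3+\eps}K^{3/2}(A/V^2)^{1/4}+(V/V^*)^3N_Q^*.
  \end{equation*}
  The first term is
  $\ll(A/V)^{5/4}V^{4-1/16+\eps}/A\ll V^{4-1/32+\eps}/A$.

  \emph{Conclusion.} For every $V\in[V_0/2,2V_0]$, we have shown that
  $N_Q(V)-c_QV^4$ is bounded by a multiple of
  \begin{equation*}
    V_0^{4-1/32+\eps}/|Q|+(V_0/V^*)^3N_Q^*,
  \end{equation*}
  and we take for $\cE_Q(V_0)$ a sufficiently large multiple of this
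  expression. Now we sum over a dyadic range $|Q|\asymp A$. The first
  term contributes $O(A^2V_0^{4-1/32+\eps})$. By Lemma~\ref{lem:dual},
  we have $\sum_QN_Q^*\ll A(V^*)^{6+\eps}$, so the second term
  contributes $\ll V_0^{3+\eps}K^3A^{5/2}\ll A^2V_0^{4-9/80+\eps}$.
  Adding the dyadic ranges completes the proof.
\end{proof}

\section{Upper bounds}\label{sec:upper}

Let $\cG(T)$ be the set of primitive $S\in\cS(\ZZ)$ with
$[S]\in X(\QQ)\setminus Z$ and $|S|\le T$. For $S\in\cG(T)$, let
$t(S)\ge1$ be the ratio of the two successive minima of
$\Lambda_{y(S)}$, and let $f(S)$ be the largest integer whose square
divides $m(S)$. By \eqref{eq:adj}, we have $|m(S)||y(S)|^2\ll T^2$.

\begin{prop}\label{prop:upper}
  For $T,Y\ge1$ and $\Delta>0$, we have
  \begin{align}
    \#\{S\in\cG(T):|y(S)|\ge Y,\ t(S)\ge\Delta\}
    &\ll T^\eps(T^2+T^3Y^{-3/2})\Delta^{-1},\label{eq:cusp}\\
    \#\{S\in\cG(T):f(S)\ge\Delta\}
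    &\ll T^{2+\eps}\Delta^{-1/3}.\label{eq:square}
  \end{align}
  In particular, $\#\cG(T)\ll T^{2+\eps}$.
\end{prop}

\begin{proof}
  Choose a reduced basis $v_1,v_2$ of $\Lambda_{y(S)}$, with
  $|v_1|\le|v_2|$. We split $\cG(T)$ into $O(T^\eps)$ sets by conditions
  \begin{equation*}
    |S|\asymp T_0,\qquad V_i/4<|v_i|\le V_i/2,\qquad f(S)\asymp f_0,
  \end{equation*}
  where $T_0,V_1,V_2,f_0$ are powers of two. Let $N_0$ be the size of
  such a set, and assume that $N_0>0$. Put $Y_0:=V_1V_2\asymp|y(S)|$,
  $t_0:=V_2/V_1\asymp t(S)$ and $A:=T_0/Y_0\gg1$.

  Each $S$ gives $\gg t_0$ different pairs $(Q,v)$ with $S=vQv\tp$,
  through the bases $v=(v_1,v_2+jv_1)$ with $0\le j\le t(S)$. The columns
  of these bases have lengths at most $V_1$ and $V_2$. With $D$ as in
  \eqref{eq:setup}, both singular values of $vD^{-1}$ are $\asymp1$, so
  $|DQD|\asymp T_0$. There are $O(A^2/f_0)$ possible values of $\det Q$
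  and $O(A)$ possible values of $Q_{12}$. They determine
  $Q_{11}Q_{22}\ne0$, so there are $O(T^\eps A^3/f_0)$ choices for $Q$.
  Now \eqref{eq:quadric_upper} gives
  \begin{equation}\label{eq:bound_Q}
    N_0\ll\frac{T^\eps A^3}{t_0f_0}
    \Bigl(\frac{Y_0^3}{T_0}+Y_0^{3/2}\Bigr)
    \ll\frac{T^\eps}{t_0f_0}\bigl(T^2+T^3Y_0^{-3/2}\bigr).
  \end{equation}
  This proves \eqref{eq:cusp}.

  Alternatively, we fix $y=y(S)$ and $f=f(S)$. By
  Lemma~\ref{lem:param}(iii), the form $m$ on $L_y$ is primitive, with a
  nonzero discriminant $d_y\ll T^{O(1)}$. By (F3), the matrix $S$ lies in
  one of $O(T^\eps\gcd(f,d_y))$ sublattices of index $f^2$ of $L_y$.
  Using (F1), \eqref{eq:detL} and
  $\sum_{f\asymp f_0}\gcd(f,d_y)\ll T^\eps f_0$, we obtain
  \begin{equation}\label{eq:bound_y}
    N_0\ll T^\eps Y_0^3f_0\Bigl(1+\frac{T^2}{f_0^2Y_0^3}\Bigr)
    =T^\eps\Bigl(\frac{T^2}{f_0}+Y_0^3f_0\Bigr).
  \end{equation}
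  Since
  $(T^3Y_0^{-3/2}f_0^{-1})^{2/3}(Y_0^3f_0)^{1/3}=T^2f_0^{-1/3}$, the
  bounds \eqref{eq:bound_Q} and \eqref{eq:bound_y} together imply
  \eqref{eq:square}.
\end{proof}

The following consequence will allow us to sieve for bases of saturated
lattices.

\begin{lemma}\label{lem:sieve}
  Let $T,\Delta\ge1$. Consider the pairs $(Q,v)$ such that $Q$ is
  admissible, $v\in\ZZ^{3\times2}$ has rank two, $F_Q(v)=0$,
  $|vQv\tp|\le T$, and the content of $v_1\times v_2$ is at least
  $\Delta$. They form $O(T^{2+\eps}\Delta^{-1/3})$ orbits under the
  action $(Q,v)\mapsto(g^{-1}Q(g^{-1})\tp,vg)$ of $\GL_2(\ZZ)$.
\end{lemma}

\begin{proof}
  An orbit is determined by $S=vQv\tp$ and the lattice
  $\Lambda\subset\Lambda_{y(S)}$ spanned by $v_1,v_2$. The index $j$ of
  $\Lambda$ is the content of $v_1\times v_2$. Write $S=dS_0$ with
  $d\ge1$ and $S_0\in\cG(T/d)$. Then $j^2\det Q=d^2m(S_0)$, so $j$
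  divides $df(S_0)$. In particular, $f(S_0)\ge\Delta/d$.

  We claim that each $S$ occurs with $O(T^\eps d^{1/2})$ lattices.
  Identify $\Lambda_{y(S)}$ with $\ZZ^2$, so that $S_0$ becomes a
  primitive matrix $Q_0$. We can write $j=j_1^2j_2$ and
  \begin{equation*}
    \Lambda=j_1\{x\in\ZZ^2:z\cdot x\equiv0\bmod j_2\},\qquad
    z\in\PP^1(\ZZ/j_2\ZZ).
  \end{equation*}
  There are $O(T^\eps)$ choices for $(j_1,j_2)$. Since $dQ_0$ lies in
  $\Lambda\otimes\Lambda$, every lift of $z$ to $\PP^1(\ZZ/j_2^2\ZZ)$
  satisfies $d\,z\tp Q_0z\equiv0\bmod j_2^2$. Put
  $n:=j_2^2/\gcd(j_2^2,d)$. By (F3), the proportion of points with
  $z\tp Q_0z\equiv0\bmod n$ is $O(n^{-1/2+\eps})$. Hence there are
  $\ll T^\eps j_2n^{-1/2}\le T^\eps d^{1/2}$ choices for $z$, as claimed.

  By \eqref{eq:square}, the number of orbits is
  \begin{equation*}
    \ll T^\eps\sum_{d\ge1}d^{1/2}(T/d)^2(d/\Delta)^{1/3}
    \ll T^{2+\eps}\Delta^{-1/3}.\qedhere
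  \end{equation*}
\end{proof}

\section{The asymptotic formula}\label{sec:asymptotic}

Fix a smooth function $\phi:[0,\infty)\to[0,1]$ that vanishes on $[0,1]$
and equals $1$ on $[2,\infty)$. For $Y\ge1$, we decompose
\begin{equation}\label{eq:decomposition}
  N(X(\QQ)\setminus Z,H,T^2)=N_1(T,Y)+N_2(T,Y),
\end{equation}
where a point $[S]$ has weight $1-\phi(|y(S)|/Y)$ in $N_1$ and weight
$\phi(|y(S)|/Y)$ in $N_2$.

To describe $N_1$, we introduce local densities. Let
$\|\cdot\|_\infty:=\|\cdot\|$. For a prime $p$, let $\|\cdot\|_p$ be the
maximum norm on $\cS(\QQ_p)$ with respect to a basis of $\cS'$. For
$p\le\infty$ and nonzero $y\in\QQ_p^3$, choose a basis $S_1,S_2$ of
$\cL_y$ with $S_1\wedge S_2=\Pi(y)$, and put
\begin{equation}\label{eq:sigma}
  \sigma_p(y):=\vol\{(s_1,s_2)\in\QQ_p^2:\|s_1S_1+s_2S_2\|_p\le1\}.
\end{equation}
This does not depend on the basis, and
$\sigma_p(sy)=|s|_p^{-3}\sigma_p(y)$. The function $\sigma_\infty$ is
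positive and Lipschitz on the unit sphere $\mathbb S^2$, since the area
of a central plane section of a fixed convex body is a Lipschitz
function of the plane. For a prime $p$ and primitive $y\in\ZZ_p^3$, the
number $\sigma_p(y)$ is the largest power of $p$ dividing $\Pi(y)$. It
is locally constant in $y$, and identically $1$ for almost all $p$. We
set
\begin{equation}\label{eq:c}
  c_0:=\frac12\int_{\mathbb S^2}\sigma_\infty\cdot
  \prod_{p<\infty}\int_{\ZZ_p^3\setminus p\ZZ_p^3}\sigma_p,
  \qquad c:=\frac{c_0}{4\zeta(2)}>0.
\end{equation}

\begin{prop}\label{prop:small}
  There is $c_1\in\RR$ such that, for $T\ge2$ and $1\le Y\ll T^{2/3}$,
  \begin{equation*}
    N_1(T,Y)=(2c\log Y+c_1)T^2
    +O(T^{1+\eps}Y^{3/2}+T^{5/3+\eps}+T^2/Y).
  \end{equation*}
\end{prop}

\begin{proof}
  Let $y\in\ZZ^3$ be primitive, and put
  $\sigma(y):=\prod_{p\le\infty}\sigma_p(y)\asymp|y|^{-3}$. This is the
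  area of the unit ball of $\|\cdot\|$ in $\RR L_y$, divided by the
  determinant of $L_y':=\QQ L_y\cap\cS'$. Let $\lambda(y)$ be the first
  minimum of $L_y$, which is comparable to that of $L_y'$. For every
  $U>0$, the lattice $L_y'$ has $\sigma(y)U^2+O(U/\lambda(y))$ nonzero
  vectors of norm at most $U$. By M\"obius inversion and (F1), the number
  of points of height at most $T^2$ on the line $\PP(\QQ L_y)$ is
  \begin{equation}\label{eq:line}
    \frac{\sigma(y)T^2}{2\zeta(2)}
    +O\Bigl(1+(\log T)\min\Bigl\{\frac T{\lambda(y)},
    \frac{T^2}{|y|^3}\Bigr\}\Bigr).
  \end{equation}

  We sum \eqref{eq:line} with the weight $1-\phi(|y|/Y)$ over the
  primitive $y$ with $q^*(y)\ne0$, taken up to sign. Each line contains
  at most two points of $C$. By Lemmas~\ref{lem:param}(iii) and
  \ref{lem:thin}, the result differs from $N_1(T,Y)$ by
  $O(Y^3+T^{1+\eps}Y^{3/2}+T^{3/2+\eps})$. This is acceptable, since
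  $Y^3\ll TY^{3/2}$.

  Next we sum the minimum in \eqref{eq:line} over $|y|\le2Y$. Choose a
  shortest nonzero vector in each $L_y$. If it has rank two, then it
  determines $\pm y$. By Lemma~\ref{lem:thin} and
  Proposition~\ref{prop:upper}, there are $O(U^{2+\eps})$ such $y$ with
  $\lambda(y)\le U$. As $\lambda(y)\ll Y^{3/2}$, they contribute
  $O(TY^{3/2+\eps})$. Otherwise the vector is $\pm aa\tp$, where $a$ is
  primitive, $q(a)=0$ and $a\cdot y=0$. For given $a$, there are
  $O(1+U^2/|a|)$ such $y$ with $|y|\asymp U$, by (F1). They contribute
  \begin{equation*}
    \ll\frac T{|a|^2}+\frac{U^2}{|a|}
    \Bigl(\frac T{|a|^2}\Bigr)^{1/3}\Bigl(\frac{T^2}{U^3}\Bigr)^{2/3}
    \ll\frac{T^{5/3}}{|a|^{5/3}}.
  \end{equation*}
  By (F2), the sum over $a$ converges. Summing over dyadic $U$ gives
  $O(T^{5/3+\eps})$.

  For the main term, we count primitive vectors in residue classes to
  obtain
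  \begin{equation*}
    \sum_{\pm y,\ |y|\le U}|y|^3\sigma(y)=\frac{c_0}3U^3+O(U^2).
  \end{equation*}
  By (F2), the sum of $\sigma(y)$ over the $y$ with $q^*(y)=0$ converges,
  and its terms with $|y|>Y$ contribute $O(1/Y)$. Partial summation
  therefore shows that our weighted sum of $\sigma(y)$ is $c_0\log Y$
  plus a constant, up to $O(1/Y)$.
\end{proof}

\begin{prop}\label{prop:large}
  Let $\eta>0$ be a sufficiently small absolute constant. For large $T$,
  $Y=T^{2/3-\eta}$ and $\rho\in[1,2]$, we have
  \begin{equation*}
    N_2(\rho T,\rho Y)=\rho^2N_2(T,Y)+O(T^{2-\eta+\eps}).
  \end{equation*}
\end{prop}

\begin{proof}
  Put $\Delta:=T^{3\eta}$ and $\cE:=T^{2-\eta+\eps}$. All exponents
  written as $O(1)$ below are absolute.

  \emph{Smooth weights.} Choose an even smooth function
  $\Psi:\Sym_3(\RR)\to[0,1]$ that equals $1$ for $\|S\|\le1$, vanishes
  for $\|S\|\ge1+1/\Delta$, and has derivatives of order $i$ of size
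  $O_i(\Delta^i)$. For $v\in\RR^{3\times2}$ of rank two, put
  \begin{gather*}
    \Omega_0(v):=1-\phi\Bigl(\frac{|v_1|^2+|v_2|^2}
    {3\Delta|v_1\times v_2|}\Bigr),\qquad
    \Sigma(v):=\sum_{g\in\GL_2(\ZZ)}\Omega_0(vg),\\
    \Omega(v):=\Omega_0(v)\,\phi(2\Sigma(v))/\Sigma(v).
  \end{gather*}
  We set $\Omega(v):=0$ if $\Sigma(v)=0$ or if $v$ has smaller rank. Then
  $\Omega\ge0$ is invariant under scaling, and
  $\sum_g\Omega(vg)=\phi(2\Sigma(v))\le1$. If the ratio of the successive
  minima of $\ZZ v_1+\ZZ v_2$ is at most $\Delta$, then $\Omega_0=1$ at a
  reduced basis, and this sum equals $1$. For $v$ in the support of
  $\Omega_0$, only matrices with $|g|\ll\Delta$ contribute to
  $\Sigma(v)$.

  For $\rho\in[1/2,2]$, define
  \begin{equation*}
    \tN(\rho):=\frac12\sum_{k\le\Delta}\mu(k)
    \sum_{\substack{Q,v:\ F_Q(v)=0\\k\mid v_1\times v_2}}
    \Omega(v)\,\Psi\Bigl(\frac{\varkappa(S)S}{\rho T}\Bigr)\,
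    \phi\Bigl(\frac{|v_1\times v_2|}{\rho Y}\Bigr),
  \end{equation*}
  where $Q$ is admissible, $v\in\ZZ^{3\times2}$, $S=vQv\tp$, and
  $\varkappa$ is as in \eqref{eq:kappa}.

  \emph{Comparison with $N_2$.} Let $j$ be the content of
  $v_1\times v_2$. If $j\le\Delta$, the sum over $k$ detects the
  condition $j=1$. If $j>\Delta$, it is $O(T^\eps)$, and these terms
  contribute $O(\cE)$ by Lemma~\ref{lem:sieve}. By
  Lemma~\ref{lem:param}, the terms with $j=1$ correspond to a primitive
  $S$ with $[S]\in X(\QQ)\setminus Z$ together with a basis of
  $\Lambda_{y(S)}$. The weights $\Omega(v)$ of these bases add up to $1$
  unless $t(S)>\Delta$. By \eqref{eq:cusp}, this happens for
  $O(T^{2-3\eta/2+\eps})$ of the relevant matrices. With
  $\rho':=\rho(1+1/\Delta)$, it follows that
  \begin{equation*}
    N_2(\rho T,\rho Y)-O(\cE)\le\tN(\rho)\le N_2(\rho'T,\rho Y)+O(\cE).
  \end{equation*}
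  Replacing $\rho Y$ by $\rho'Y$ changes each weight on the right by
  $O(1/\Delta)$, and hence changes the sum by $O(\cE)$, by
  Proposition~\ref{prop:upper}. For $\rho\in[1,2]$, we conclude that
  \begin{equation*}
    \tN\Bigl(\frac\rho{1+1/\Delta}\Bigr)-O(\cE)\le N_2(\rho T,\rho Y)
    \le\tN(\rho)+O(\cE).
  \end{equation*}
  Also $\tN(1)\ll T^{2+\eps}$. It is therefore enough to prove that
  \begin{equation}\label{eq:homogeneous}
    \tN(\rho)=\rho^2\tN(1)+O(\cE)\qquad\text{for $\rho\in[1/2,2]$.}
  \end{equation}

  \emph{Application of Proposition~\ref{prop:quadrics}.} Write
  $\phi=\sum_{i\ge0}\phi_i$, where
  $\phi_i(x):=\phi(x/2^i)-\phi(x/2^{i+1})$ is supported in
  $[2^i,2^{i+2}]$. By \eqref{eq:adj}, only the $O(\log T)$ indices with
  $Y_i:=2^iY\ll T$ contribute. Fix $i$, $k$, $Q$ and the class $b$ of $v$
  modulo $kk_0$. This fixes $\varkappa=\varkappa(S)$ and determines
  whether $k\mid v_1\times v_2$. With $V:=(24\Delta Y_i)^{1/2}$, the
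  remaining sum over $v$ is $N_Q(\rho^{1/2}V;w,kk_0,b)$, where
  \begin{equation*}
    w(z):=\Omega(z)\,\Psi\Bigl(\frac{\varkappa V^2zQz\tp}T\Bigr)\,
    \phi_i\Bigl(\frac{V^2|z_1\times z_2|}Y\Bigr)
  \end{equation*}
  is independent of $\rho$. On the support of $w$, we have $|z|\le1$ and
  $|z_1\times z_2|\asymp1/\Delta$, so both singular values of $z$ are
  $\gg1/\Delta$. Hence $w=0$ unless $|Q|\le A$, for some
  $A\asymp\Delta T/Y_i$. For these $Q$, we have $V^2|Q|/T\ll\Delta^2$,
  and thus $\sn w\ll\Delta^{O(1)}$.

  Now $V\ge T^{1/3}$ and $A\ll T^{1/3+4\eta}$. If $\eta<1/480$, then
  $A\le V^{41/40}$ for large $T$. Moreover, $A^2V^4\ll\Delta^4T^2$. We
  apply Proposition~\ref{prop:quadrics} and sum over $Q$, $b$, $k$ and
  $i$ to get
  \begin{equation*}
    \tN(\rho)-\rho^2\tN(1)\ll\Delta^{O(1)}T^{2-1/120}\log T.
  \end{equation*}
  For sufficiently small $\eta$, this proves \eqref{eq:homogeneous}.
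\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Put
  \begin{equation*}
    g(T):=T^{-2}N(X(\QQ)\setminus Z,H,T^2)-2c\log T.
  \end{equation*}
  Let $T$ be large, $Y=T^{2/3-\eta}$ and $\rho\in[1,2]$. We use
  \eqref{eq:decomposition} for $(T,Y)$ and for $(\rho T,\rho Y)$.
  Propositions~\ref{prop:small} and \ref{prop:large} give
  \begin{equation*}
    g(\rho T)-g(T)\ll T^{-\eta+\eps}.
  \end{equation*}
  Summing a geometric series, we see that $g(T)$ tends to a limit $c'$
  and that $g(T)=c'+O(T^{-\eta+\eps})$. With $B=T^2$, this is the theorem
  for $\delta=\eta/3$.
\end{proof}

\section{The expected asymptotic formula}\label{sec:expected}

By \eqref{eq:canonical}, the norms $\|\cdot\|_p$ define an adelic metric
on $\omega_\tX^{-1}$, and its height function is $H\circ h$. Since
$C(\QQ)\subset Z$, the morphism $h$ identifies the rational points of
$\tX$ that do not lie over $Z$ with $X(\QQ)\setminus Z$. The Picard
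number is two, so the conjecture \cite[5.1]{Pey03} predicts the main
term
\begin{equation*}
  \alpha(\tX)\beta(\tX)\tau(\tX)B\log B.
\end{equation*}

\begin{lemma}\label{lem:alpha}
  We have $\alpha(\tX)=1/4$ and $\beta(\tX)=1$.
\end{lemma}

\begin{proof}
  By Proposition~\ref{prop:geometry}, the anticanonical class is $2H_1$,
  and the dual of the effective cone is given by $0\le s_2\le s_1$. Thus
  \begin{equation*}
    \alpha(\tX)=\int_{0\le s_2\le s_1}\exp(-2s_1)\dd s_1\dd s_2=\frac14.
  \end{equation*}
  The Galois action on the free group $\Pic\tX_\Qbar$ is trivial, so its
  first cohomology group vanishes.
\end{proof}

\begin{lemma}\label{lem:tamagawa}
  We have $\tau(\tX)=c_0/\zeta(2)$.
\end{lemma}

\begin{proof}
  As $\tX$ is rational over $\QQ$, it satisfies weak approximation. Hence
  \begin{equation*}
    \tau(\tX)=\omega_\infty\prod_{p<\infty}(1-1/p)^2\omega_p,
  \end{equation*}
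  where $\omega_p$ is the total mass of the local Tamagawa measure. We
  use $\Pi$ to identify $\det\cL$ with $\omega_{\PP^2}$ in
  \eqref{eq:canonical}; by the product formula, this choice does not
  affect $\tau(\tX)$. For $y=(y_1,y_2,1)$, choose locally a basis
  $S_1,S_2$ as in \eqref{eq:sigma}. In the chart
  $(y_1,y_2,s)\mapsto([S_1+sS_2],[y])$, the local measure is
  \begin{equation*}
    \frac{\dd y_1\dd y_2\dd s}{\|S_1+sS_2\|_p^2}.
  \end{equation*}
  The substitution $s_2=ss_1$ in \eqref{eq:sigma} shows that the integral
  over $s$ is $\sigma_\infty(y)$ for $p=\infty$, and
  $(1+1/p)\sigma_p(y)$ for $p<\infty$. By homogeneity of $\sigma_p$, we
  get
  \begin{align*}
    \omega_\infty
    &=\int_{\RR^2}\sigma_\infty(y_1,y_2,1)\dd y_1\dd y_2
      =\frac12\int_{\mathbb S^2}\sigma_\infty,\\
    \omega_p
    &=\Bigl(1+\frac1p\Bigr)\int_{\QQ_p^2}\sigma_p(y_1,y_2,1)
      \dd y_1\dd y_2
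      =\frac{1+1/p}{1-1/p}\int_{\ZZ_p^3\setminus p\ZZ_p^3}\sigma_p.
  \end{align*}
  Comparing with \eqref{eq:c} gives
  $\tau(\tX)=c_0\prod_{p<\infty}(1-p^{-2})$.
\end{proof}

The two lemmas show that
$\alpha(\tX)\beta(\tX)\tau(\tX)=c_0/(4\zeta(2))=c$. Together with
Proposition~\ref{prop:geometry} and Theorem~\ref{thm:main}, this proves
Theorem~\ref{thm:peyre}.

\begin{remark}\label{rem:hankel}
  For \eqref{eq:hankel}, the condition $Sy=0$ says that
  $y_1x_i+y_2x_{i+1}+y_3x_{i+2}=0$ for $i=0,1,2$. For $y\ne0$, these
  equations are independent over every field. Taking their maximal minors
  as the coordinates of $\Pi(y)$, we have $\sigma_p=1$ on primitive
  vectors for all primes $p$. For the maximum norm, we obtain
  \begin{equation*}
    c=\frac{\vol\{(x_0,x_1,s,t)\in\RR^4:|x_0|,\dots,|x_4|\le1\}}
    {4\zeta(2)\zeta(3)},
  \end{equation*}
  where $x_2,x_3,x_4$ are defined by $x_{i+2}=sx_i+tx_{i+1}$.
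\end{remark}

\begin{remark}\label{rem:thin}
  The pullback of $H$ to the split flag variety $\Fl$ is a height for its
  anticanonical bundle $\OO(2,2)$. The Manin--Peyre conjecture holds for
  $\Fl$ and every adelic metric on this bundle, without an exceptional
  set \cite{FMT89}, \cite[\S\S3, 6]{Pey95}. The map $\Fl(\QQ)\to Z$ is
  two-to-one outside $C(\QQ)$, and $N(C(\QQ),H,B)\ll B^{1/4+\eps}$ by
  (F2). Hence $N(Z,H,B)\sim c_ZB\log B$, where $c_Z>0$ is half of Peyre's
  constant for $\Fl$.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor:matrices}]
  Hankel matrices correspond to \eqref{eq:hankel}, and symmetric matrices
  of trace zero correspond to \eqref{eq:X} with $M$ the identity matrix.
  In both cases, take $\cS'=\cS(\ZZ)$ and $\|S\|=|S|$. By
  Theorem~\ref{thm:main} and Remark~\ref{rem:thin}, the number of
  singular matrices is
  \begin{equation*}
    1+2\sum_{d\le T}N(X(\QQ),H,T^2/d^2)\sim4\zeta(2)(c+c_Z)T^2\log T.
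  \end{equation*}
  Reversing the order of the columns exchanges Hankel and Toeplitz
  matrices.
\end{proof}

\end{document}
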